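# Information Aggregation and Network Design: When Links Replace Cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks which observation network gives the last of $N$ Bayesian agents the highest expected payoff, for a given signal distribution. We solve the problem when individual signals are weak. Uniformly in $N$ and in the shape of the distribution, the optimal payoff is $\Phi(\sqrt{NF^*})+o(1)$, where $F^*$ measures the best split of private beliefs into two cells. A planner who dictates every strategy does asymptotically no better, either in payoff or in the rate of learning. The optimum is attained by disjoint teams, in each of which a small group holds the belief of many followers at a prescribed level. For arbitrary signals, the best network needs at most an absolute constant times as many agents as the planner, and some loss can be unavoidable. Star, complete, and guinea-pig networks offer no such guarantee.

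## 1 Introduction

Organizations often act on advice. A manager collects yes-or-no recommendations from many employees, each of whom knows a little and wants her own recommendation to be right. The manager cannot tell them which rule to use, but she can decide who sees whose recommendation. Which arrangement should she choose? How much does she lose by controlling only the arrangement?

Noguchi, Sato, Shimizu, and Sugano (2026) show that every pattern of links among the advisers is uniquely optimal in some informational environment. They leave open the converse problem of finding the best network for a given environment. Their comparisons for given signal families, like those of Sgroi (2002), concern networks in which some initial "guinea pigs" act alone and everyone else sees the whole history.

We study the problem over all networks, with a symmetric common prior and an arbitrary common information structure. Our benchmark is a planner who prescribes how each adviser maps her signal and the entire history into one bit.

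Theorem 1 gives the optimal payoff and an asymptotically optimal network when each signal is weak. The optimal payoff equals the planner's. Thus the informational externality can be removed by the choice of links alone, without transfers, altruism, or a mediator. The network holds almost every agent, with probability close to one, at the belief that makes the planner's rule her own best response.

Theorem 2 drops the restriction on signals. For an absolute constant $K$, a suitable network of $KN$ self-interested agents does at least as well as $N$ agents directed by the planner, whenever the latter are right with probability at least $7/8$. Proposition 1 shows that the exact equivalence can fail for strong signals.

These results also settle, for weak signals, the trade-off that Noguchi et al. identify between *responsiveness* and *overturning*. The star network is asymptotically optimal exactly when the prior is the best place to split private beliefs. Otherwise overturning is valuable, but a public history cannot exploit it. All guinea-pig networks can leave the manager barely better than a coin toss while the optimal network makes her almost always right.

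### 1.1 Literature

The model descends from Banerjee (1992), Bikhchandani, Hirshleifer, and Welch (1992), Smith and Sørensen (2000), and Acemoglu et al. (2011). Dasaratha and He (2019) measure the efficiency of networks with Gaussian signals and rich actions. Brandl, Huang, and Jain (2026) show that disclosure cannot repair inefficient learning when the criterion is the total number of mistakes. Our criterion is the accuracy of one final decision.

The closest constructions are those of Sugano (2026) and Chen (2026), who obtain asymptotic learning from bounded signals on deterministic networks. They offset opposing pieces of evidence so that *some* group is responsive after every history, although each group is rarely so. We also offset evidence, but we need *almost everyone* to hold one prescribed belief almost always.

The benchmark comes from decentralized detection. Tsitsiklis (1988) characterizes the cooperative error exponent, and Hayashi (2009), Tay (2012), and Kazemi, Pensia, and Jog (2025) study the value of adapting to earlier messages. The index $F^*$ is the classical criterion for quantizing weak signals (Kassam, 1977; Lloyd, 1982). Our upper bounds are standard in method. The contribution is that equilibrium behavior attains them. Seo, Raman, and Varshney (2019) improve a star of selfish agents by giving them incorrect priors, whereas our agents have correct beliefs.

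Three ideas are borrowed. Bayesian agents serve as logic gates in Hązła et al. (2021). Amplifying probabilities by gates goes back to Moore and Shannon (1956) and Valiant (1984). Using an unlikely event to support a desired belief is familiar from information design, as in Kremer, Mansour, and Perry (2014).

## 2 Illustrative Example

Write an agent's private belief in the high state as $(1+Y)/2$. She takes the high action when $Y$ exceeds a cutoff determined by what she observes. Section 4 measures the information in her action by an index $F$. With weak signals, $N$ such actions give the final agent a payoff close to $\Phi(\sqrt{NF})$.

**Example 1.** Let $Y$ be symmetric, with $|Y|=\varepsilon$ with probability $\alpha$ and $|Y|=\varepsilon\alpha$ otherwise. An agent who observes nobody pools strong and ordinary signals. Her action has $F=\varepsilon^2\alpha^2(2-\alpha)^2$.

Now let a follower observe only this agent, the leader. The follower's cutoff is $\pm\varepsilon\alpha(2-\alpha)$, so she overturns the leader exactly when she has a strong contrary signal. Her action has $F=\varepsilon^2\alpha/(2-\alpha)$.

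For $\alpha=0.01$, the second number is $12.7$ times the first. Take $\varepsilon$ small and choose $N$ so that large teams of one leader and many followers give payoff $\Phi(2)\approx0.98$. The star network then gives about $0.71$. The complete network gives about $0.50$, because it cascades before gathering appreciable information. ∎

The example is easy because a wide range of cutoffs works, with either sign. Suppose instead that the best cutoff $t>0$ is unique. Followers must then hold the social belief $(1-t)/2$. They cannot always hold it, since beliefs average to the prior. At best they hold it with probability close to one and strongly favor the high state on a rare event. The designer must produce this distribution without garbling anyone's action.

## 3 Model

The state $\theta\in\{L,H\}$ is uniform. Agents $1,\dots,N$ choose actions in $\{0,1\}$ in order. An agent receives payoff one if she chooses $1$ in state $H$ or $0$ in state $L$, and zero otherwise. Given the state, private signals are independent draws from an informative information structure $\Pi$.

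A network $\mathcal N$ assigns to agent $i$ a set $\mathcal N_i\subseteq\{1,\dots,i-1\}$ of predecessors whose actions she observes. The network and $\Pi$ are common knowledge. Indifferent agents choose $0$, so the equilibrium is unique. Let $V_N(\mathcal N)$ be agent $N$'s expected payoff, and let
$$V_N^{\rm net}=\max_{\mathcal N}V_N(\mathcal N).$$

Write $P_H,P_L$ for the conditional laws and $P=(P_H+P_L)/2$. Expectations are under $P$ unless otherwise indicated. The *lean* of an observation $O$ is $\langle O\rangle=2P(H\mid O)-1$. Acting optimally on $O$ yields $(1+E|\langle O\rangle|)/2$.

Let $Y\in[-1,1]$ be the lean of a private signal, so $EY=0$. An agent whose social observation has lean $z$ chooses $1$ if and only if $Y>-z$. A *root* is an agent who observes nobody.

## 4 Main Analysis

### 4.1 Benchmark

A *report* is a binary, possibly randomized, function of one signal. In a *cooperative protocol*, each agent $i<N$ sends a report chosen as a function of all earlier reports. Agent $N$ sees all reports and her own signal. Let $V_N^{\rm co}$ be the supremum of her payoff over protocols. Every network equilibrium defines a protocol, so $V_N^{\rm net}\le V_N^{\rm co}$.

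A report $R$ with $P(R=1)=p$ has *information*
$$F(R)=\frac{E[Y;R=1]^2}{p(1-p)},$$
with $F(R)=0$ if $R$ is constant. This is the variance of $Y$ explained by $R$. Let $F^*=\max_RF(R)$. By Lemma 1 below, a cutoff attains the maximum:
$$F^*=\max_t\frac{E[Y;Y>t]^2}{P(Y>t)\,P(Y\le t)}.$$
Let $F_0=F(\mathbf 1\{Y>0\})$ be the information in a root's action.

### 4.2 Optimal Networks under Weak Signals

**Definition 1.** $\Pi$ is *$\varepsilon$-weak* if $E|Y|^3\le\varepsilon F^*$.

Every structure with $|Y|\le\varepsilon/6$ is $\varepsilon$-weak, by (3) below. So are Gaussian signals of sufficiently low precision, and so is any structure whose private beliefs are shrunk far enough toward the prior. Atoms, asymmetry, and unbounded beliefs are allowed.

A *team network* divides the predecessors of agent $N$ into disjoint identical teams, with fewer than one team's worth left over. Each team consists of a subnetwork, the *controller*, and of *followers* who all observe the same subset of the controller. Agent $N$ observes everyone.

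**Theorem 1.** *For every $\eta>0$ there is $\varepsilon>0$ such that every $\varepsilon$-weak information structure satisfies the following.*

*(i) For every $N$,*
$$\Phi(\sqrt{NF^*})-\eta\le V_N^{\rm net}\le V_N^{\rm co}\le\Phi(\sqrt{NF^*})+\eta .$$

*(ii) The rates of learning satisfy*
$$(1-\eta)\frac{F^*}2\le\liminf_{N\to\infty}\frac{-\log(1-V_N^{\rm net})}N\le\limsup_{N\to\infty}\frac{-\log(1-V_N^{\rm co})}N\le(1+\eta)\frac{F^*}2 .$$

*Both lower bounds are attained by team networks.*

The proof builds the controller in four steps.

First, we construct actions that carry much more evidence than the best cutoff requires, at a cost that is negligible relative to a team. Pooling roots can be too expensive, so we pool overturners recursively.

Second, an agent who observes two actions of suitable strengths acts as an AND gate or an OR gate. Starting from one strong action that is not high with probability one half, gates produce one action that is almost always high and another that is almost always low.

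Third, followers observe both of these actions, whose evidence nearly cancels. They also observe agents who might overturn the high action but rarely do. Each such agent's agreement adds a tiny amount of evidence, which tunes the followers' belief to the target.

Fourth, symmetric signals may supply no suitable starting action. We then carry out the construction conditional on a leader's high action. Followers must be equally informative after her low action, since otherwise we could build the missing asymmetric action.

### 4.3 Arbitrary Signals

**Theorem 2.** *There is an absolute integer $K$ such that, for every information structure and every $N$ with $V_N^{\rm co}\ge7/8$,*
$$V_{KN}^{\rm net}\ge V_N^{\rm co}.$$

Thus self-interest costs at most a constant factor in population, whatever the signal distribution. Some cost can remain.

**Proposition 1.** *There is an information structure with six signals for which*
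$$\limsup_{N\to\infty}\frac{-\log(1-V_N^{\rm net})}N<\liminf_{N\to\infty}\frac{-\log(1-V_N^{\rm co})}N .$$

In this example, observing even one action almost always pushes an agent past the belief at which she would be most informative.

## 5 Trade-off between Responsiveness and Overturning

For $1\le M\le N-1$, let $\mathcal N^M$ be the network in which the first $M$ agents are roots and all others observe every predecessor. It is the complete network for $M=1$ and the star network $\mathcal N^S$ for $M=N-1$.

**Proposition 2.** *For every $\eta>0$ there is $\varepsilon>0$ such that, if $|Y|\le\varepsilon$, then for all $N$ and $M$,*
$$\big|V_N(\mathcal N^S)-\Phi(\sqrt{NF_0})\big|\le\eta\qquad\text{and}\qquad V_N(\mathcal N^M)\le V_N(\mathcal N^S)+\eta .$$

Combining this with Theorem 1 gives the following.

**Corollary 1.** *Along any sequence of structures with $\sup|Y|\to0$, we have $\sup_N\big(V_N^{\rm net}-V_N(\mathcal N^S)\big)\to0$ if and only if $F_0/F^*\to1$. Moreover, for every $\eta>0$ there are $\Pi$ and $N$ with $V_N^{\rm net}\ge1-\eta$ and $V_N(\mathcal N^M)\le1/2+\eta$ for all $M$.*

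For the second statement, take $\alpha$ small in Example 1 and choose $N$ so that $NF_0$ is small and $NF^*$ is large.

The ratio $F_0/F^*$ therefore decides the trade-off. When it equals one, links among the advisers are asymptotically worthless. When it is smaller, the star wastes a share $1-F_0/F^*$ of the population.

## 6 Conclusion

With weak signals, choosing who observes whom is asymptotically as powerful as choosing everyone's strategy. With arbitrary signals, it is as powerful up to a constant factor in population.

The exact optimum for a fixed strong signal remains open, and Proposition 1 shows that it need not be the planner's. Our constant $K$ is very large, and we give no explicit dependence of $\varepsilon$ on $\eta$. The networks also depend on the information structure. How much can be achieved without knowing it is a natural next question.

## Appendix A: Common Notation and Auxiliary Results

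### A.1 Notation

Conditionally independent observations with leans $y,z$ have joint lean $y\oplus z=(y+z)/(1+yz)$. It has the sign of $y+z$, and $|y\oplus z|\le|y|+|z|$. The lean of $O$ *given an event $D$* is computed from $P_H(\cdot\mid D)$ and $P_L(\cdot\mid D)$ with equal weights. Combining it with $\langle D\rangle$ by $\oplus$ gives the lean of $(D,O)$.

Label a binary observation so that outcome $1$ favors $H$, and let $p$ be the probability of that outcome. Define:

- its *advantage* $\tau=(P_H(1)-P_L(1))/2$;
- its *balance* $v=p(1-p)$;
- its *spread* $\tau/v$;
- its *information* $f=\tau^2/v$.

Its leans are $\tau/p$ and $-\tau/(1-p)$. Their absolute values lie in $[\tau,\tau/v]$, their mean absolute value is $2\tau$, and their mean square is $f$. An agent's action has advantage $E[Z^+]$, where $Z$ is the lean of all she knows. A root has advantage $\tau_0=E|Y|/2$, and we write $v_0$ for her balance.

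An optimal report exists, because the attainable pairs $(p,\tau)$ form a compact set on which $F$ is continuous. Fix one, with probability $p_*$, balance $v_*$, and spread $m\le2$. Thus $F^*=v_*m^2$. Put $t=(1/2-p_*)m$.

The *transform* of an observation with lean $Z$ is
$$\psi(s)=E\big[(1+Z)^s(1-Z)^{1-s}\big]=\int dP_H^s\,dP_L^{1-s},\qquad 0<s<1.$$
If an observation is revealed in steps, bounds on each step's conditional transform that hold at every history multiply. The *affinity* $\rho=\psi(1/2)=E\sqrt{1-Z^2}$ weakly increases under garbling. With $\beta=(1-E|Z|)/2$ denoting the error probability,
$$1-E|Z|\le\rho\le\sqrt{1-(E|Z|)^2},\qquad \rho^2/4\le\beta\le\rho/2. \tag{1}$$

Also $1-EZ^2\le\rho\le1-EZ^2/2$. Hence, if $Z$ is the lean of any function of $n$ successive reports, each of information at most $f$, then
$$EZ^2\le2nf. \tag{2}$$
Applying the definition of $F^*$ to $\mathbf 1\{Y\ge x\}$ and $\mathbf 1\{Y\le-x\}$ gives
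$$P(|Y|\ge x)\le2F^*/x^2\qquad(x>0). \tag{3}$$
Finally, Taylor expansion gives, uniformly in $s$,
$$\psi(s)=1-2s(1-s)EZ^2+O(E|Z|^3). \tag{4}$$

### A.2 Lemmas

The first lemma shows that cutoffs near $t$ are nearly optimal.

**Lemma 1.** *If $|t'-t|\le\delta m$ with $0\le\delta\le1/512$, then $\mathbf 1\{Y>t'\}$ has information at least $(1-256\delta)F^*$ and spread at most $8m$.*

*Proof.* For a report $R$ with lean $z$, let $g=(1-p_*)m$ if $R=1$ and $g=-p_*m$ otherwise. Then
$$J(R):=E[2Yg-g^2]=E[2zg-g^2]\le Ez^2=F(R),$$
with equality for the optimal report. Switching from $R=0$ to $R=1$ raises $2Yg-g^2$ by $2m(Y-t)$. So $\mathbf 1\{Y>t\}$ maximizes $J$, and
$$J(\mathbf 1\{Y>t'\})\ge F^*-2\delta m^2P(|Y-t|\le\delta m).$$

If $p_*\in[1/4,3/4]$, then $m^2\le16F^*/3$. Otherwise $|t|\ge m/4$, so the event implies $|Y|\ge m/8$ and (3) applies. In both cases $m^2P(|Y-t|\le\delta m)\le128F^*$, which proves the first claim.

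For the second, let $m'$ be the spread. Then $F^*/2\le J\le2mE|z|\le4mF^*/m'$. ∎

**Lemma 2.** *Let $Z$ be the lean of $r$ conditionally independent copies of a binary observation with $rv\ge1$ and $f>0$. Put $\omega=\min\{1,\sqrt{rf}\}$ and $c_0=1/3200$. Then $E|Z|\ge\omega/10$, and each of the events $Z>\omega/40$ and $Z<-\omega/40$ has probability at least $c_0$.*

*Proof.* The number $X$ of ones is binomial with parameter $p\pm\tau$. Let $\sigma=\sqrt{rv}\ge1$, and let $\varphi(x)$ be $(x-rp)/(5\sigma)$ truncated to $[-1,1]$. Under parameter $p'$,
$$\frac{d}{dp'}E_{p'}\varphi(X)=rE[\varphi(X'+1)-\varphi(X')]\ge0,\qquad X'\sim{\rm Bin}(r-1,p').$$

If $|p'-p|\le\sigma/r$, then $|EX'-rp|\le2\sigma$ and $\operatorname{Var}X'\le2\sigma^2$. By Chebyshev's inequality, $|X'-rp|\le4\sigma$ with probability at least $1/2$. So the derivative is at least $r/(10\sigma)$ in this range. Therefore
$$2E|Z|\ge E_H\varphi-E_L\varphi\ge2\min\{\tau,\sigma/r\}\frac r{10\sigma}=\frac\omega5 .$$

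Since $EZ=0$, we have $EZ^+\ge\omega/20$, and (2) gives $EZ^2\le2\omega^2$. By Cauchy–Schwarz, $\omega/40\le\sqrt{2\omega^2P(Z>\omega/40)}$. The other tail is treated identically. ∎

The next lemma says that a network can reach the scale $m$ with the same order of population as the planner.

**Lemma 3.** *There is an absolute constant $K_1$ such that, for every $\Pi$, some network with at most $K_1/v_*$ agents has a last action with advantage at least $m/3200$.*

*Proof.* Let $a=1/200$. If $P(|Y|>a)>1/4$, a root has $\tau_0\ge a/8\ge m/3200$. Assume from now on that $P(|Y|>a)\le1/4$. Put $c_1=c_0/10$. Call an action *good at level $x$* if its balance is at least $c_1$ and its advantage exceeds $x$.

**Step 1: aggregation.** Let $0<x\le a$ and $P(|Y|>x)\le1/4$. An agent observes some actions, of which $D$ is one outcome, with $|\langle D\rangle|\le x$. She also observes $n$ further actions. Given $D$ and the state, these are i.i.d., with $nv\ge1$ and $nf\ge(200x)^2$. Let $Z$ be their lean given $D$. In Lemma 2 we have $\omega\ge200x$.

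On the event $D\cap\{Z>5x,\ |Y|\le x\}$, her lean is at least $\tanh(3\operatorname{artanh}x)\ge2x$. Moreover,
$$P_H(D)\ge(1-x)P(D),\qquad P_H(Z>5x\mid D)\ge c_0,\qquad P_H(|Y|\le x)\ge1/2.$$
So the event has probability at least $c_0P(D)/5$. The same holds with signs and states reversed. Her action therefore has balance at least $c_1P(D)$ and advantage at least $c_1P(D)x$.

If $D$ is the sure event, her advantage is at least $EZ^+\ge10x$, so her action is good at level $x$. In particular, let $r=\lceil(200/c_1^2)^2\rceil$, and take any action with balance at least $c_1^2$ and advantage at least $c_1^2x$. An agent who observes it in $r$ disjoint copies of its network is good at level $x$. Call this *boosting*.

**Step 2: induction on quantiles.** Let $q(g)=\sup\{y:P(|Y|\ge y)\ge g\}$, so that
$$P(|Y|>q(g))\le g\le P(|Y|\ge q(g)).$$
For $0<g\le v_0$, put $x(g)=\min\{a,q(g)\}$. This is positive and satisfies $P(|Y|>x(g))\le1/4$.

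We claim that $A/g$ agents suffice for an action that is good at level $x=x(g)$, where $A$ is an absolute constant. Let $B=2r$ and $n=\lceil160000B/g\rceil$. We use induction on $\lfloor\log_B(v_0/g)\rfloor$.

If $g>v_0/B$, then $\tau_0\ge xg/2$ gives $F_0\ge x^2g/(4B)$. Step 1 applies to an agent who observes $n$ roots.

If $g\le v_0/B$, take an action that is good at level $x'=x(Bg)$ and uses at most $A/(Bg)$ agents. If its advantage is at least $c_1x$, boost it. Otherwise both its leans have absolute value in $(x',x)$. In that case $x'<a$, so $P(|Y|>x')\le Bg\le1/4$.

Suppose that $P(Y\ge x)\ge g/2$. Let $D$ be the event that the action is $0$, and add $n$ agents who observe only this action. Given $D$, each chooses $1$ when $Y$ exceeds a cutoff in $(x',x)$. This report has probability in $[g/2,Bg]$ and advantage at least $xg/2$. Its information is therefore at least $x^2g/(4B)$. Since $P(D)\ge c_1$, Step 1 gives an action with balance at least $c_1^2$ and advantage at least $c_1^2x$. Boost it.

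If instead $P(Y\le-x)\ge g/2$, use the event that the action is $1$ and argue symmetrically. In every case the number of agents is at most
$$r\Big(\frac A{Bg}+n+1\Big)+1\le\frac A{2g}+r(n+2)\le\frac Ag,$$
provided $A$ is a large enough absolute constant.

**Step 3: the choice of quantile.** The optimal report has advantage $v_*m\le\tau_0$, while $\tau_0^2/v_0\le v_*m^2$. Hence $v_*\le v_0$, and we may take $g=v_*/32$.

The rarer outcome of the optimal report has probability at most $2v_*$. By (3), $q(u)\le\sqrt{2F^*/u}$. Thus
$$v_*m\le\int_0^{2v_*}q(u)\,du\le2\sqrt{2F^*g}+2v_*q(g)=\frac{v_*m}2+2v_*q(g).$$
So $q(g)\ge m/4$ and $x(g)\ge m/400$. Step 2 proves the lemma with $K_1=32A$. ∎

**Lemma 4.** *If the transforms of a sequence of observations converge to $\exp(-2s(1-s)T)$ on $(0,1)$, with $T<\infty$, then the optimal payoffs converge to $\Phi(\sqrt T)$.*

*Proof.* Let $Q$ be the probability measure proportional to $\sqrt{dP_H\,dP_L}$, and let $\lambda$ be the log-likelihood ratio. For $|x|<1/2$,
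$$E_Qe^{x\lambda}=\psi(1/2+x)/\psi(1/2)\to e^{2Tx^2}.$$
Convergence of moment generating functions near zero implies weak convergence (Curtiss, 1942). Hence $\lambda$ converges under $Q$ to the normal law with mean $0$ and variance $4T$. The error probability is $\frac12\psi(1/2)E_Qe^{-|\lambda|/2}$, which converges to $\Phi(-\sqrt T)$. ∎

## Appendix B: Proof of Theorem 1

If the theorem fails for some $\eta$, there are $\varepsilon_k$-weak counterexamples $\Pi_k$ with $\varepsilon_k\to0$. Fix such a sequence and suppress $k$. All limits in $k$ are taken along a fixed free ultrafilter, so bounded sequences and tight sequences of laws converge. We show that the conclusions hold along this ultrafilter for every choice of $N=N_k$, which is a contradiction.

By Jensen's inequality, the lean $z$ of any report satisfies $E|z|^3\le\varepsilon F^*$. The optimal report has $E|z|^3\ge F^*m/2$. Hence $m\le2\varepsilon\to0$ and $F^*\to0$. By (4), a report with information $f$ has transform
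$$\exp\{-2s(1-s)f+O(\varepsilon F^*)\}. \tag{5}$$

### B.1 Limiting Behavior of Small Networks

A *design* is a sequence of networks, indexed by $k$, with $O(1/v_*)$ agents. The *value* of an observation is its lean divided by $m$. By (2), the value of any set of actions in a design is bounded in $L^2$. By (3), $Y/m$ is uniformly integrable. Let $U$ have its limit law, so $EU=0$.

A *context* consists of a set $C$ of boundedly many agents in a design, together with a profile of their actions that has positive limit probability. Its limit value $b$ is finite. The empty context is allowed and has $b=0$.

An *extension* is a group of $O(1/v_*)$ new agents who observe no old agent outside $C$. Given the context and the state, disjoint extensions are independent, and identical extensions behave identically. The $L^2$ bound holds for each extension given the context. We use the following rule repeatedly.

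**Rule 1.** Suppose a new agent observes $C$ and actions from finitely many disjoint extensions. Suppose their values given the context have limit laws $\zeta_1,\dots,\zeta_r$. In the limit, conditional on the context, $\zeta_1,\dots,\zeta_r,U$ are independent with mean zero. With $S=\sum_i\zeta_i+U$, she chooses $1$ if $b+S>0$ and $0$ if $b+S<0$. The value of her action given the context is $E[S\mid\text{action}]$.

To verify this, note that all the leans tend to zero in probability. Their joint law therefore differs from the product of the marginals by $o(1)$ in total variation, and values add up to an error that vanishes in probability. The bound $|y\oplus z|\le|y|+|z|$ gives uniform integrability, so expectations pass to the limit. Nothing is assumed about behavior when $b+S=0$.

For $p\in(0,1)$ and $w>0$, let $\zeta(p,w)$ equal $(1-p)w$ with probability $p$ and $-pw$ otherwise. A *coin* with parameters $(p,w)$ is the last action of an extension whose limit value given the context is $\zeta(p,w)$.

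Lemma 3 gives an action with $\tau\ge m/3200$. By (2), its information $\tau^2/v$ is $O(m^2)$, so its balance is bounded away from zero. It is therefore a coin in every context. Call it the *basic coin*, and let $W_n$ be the sum of $n$ independent copies of its limit value.

We now take a second limit, after the limit in $k$. Given a sequence $\Lambda_j\to\infty$, call $(p,w)\in(0,1)\times(0,\infty)$ *feasible* in a context if there are coins $(p_j,w_j)$ with $p_j\to p$ and $w_j/\Lambda_j\to w$. Call the context *skewed* if, for some sequence $\Lambda_j$, a pair with $p\ne1/2$ is feasible.

**Rule 2.** Let $\xi$ be a sum of independent variables $\zeta(p_i,w_i)$ with feasible parameters and an independent centered normal variable, possibly zero. If $P(\xi=0)=0$, then
$$p=P(\xi>0),\qquad w=\frac{E\xi^+}{p(1-p)}$$
is feasible.

Indeed, let an agent observe $C$, the corresponding coins, and a suitable multiple of $\Lambda_j^2$ basic coins. By Rule 1 and the central limit theorem, $(b+S)/\Lambda_j$ converges in law to $\xi$ and is uniformly integrable.

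### B.2 Steering Beliefs

**Lemma 5.** *In a skewed context, with the corresponding sequence $\Lambda_j$, every $p\in(0,1)$ is attainable, meaning that $(p,w)$ is feasible for all sufficiently large $w$.*

*Proof.* Rule 2 with only the normal term makes $(1/2,w)$ feasible for every $w>0$. Let $(p_1,w_1)$ be feasible with $p_1\ne1/2$. Add to $\zeta(p_1,w_1)$ two independent fair terms $\pm x$, where $x>w_1$. The sum is positive with probability $1/4+p_1/2$, and
$$E\xi^+=x/2+E\zeta(p_1,w_1)^+/2.$$
Varying $x$ shows that $1/4+p_1/2\ne1/2$ is attainable.

If $p$ is attainable, apply Rule 2 to $w(\zeta(p,1)+\sigma G)$, where $G$ is standard normal. Varying $\sigma$ shows that every number between $p$ and $1/2$ is attainable. So the attainable set is an interval containing $1/2$, with endpoints $\underline p<\overline p$.

Suppose $p,p'$ are attainable and $p+p'>1$. Choose
$$\frac{1-p}{p'}<\frac{w'}w<\frac p{1-p'}.$$
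Then $\zeta(p,w)+\zeta(p',w')$ is positive if both terms are positive, and negative otherwise. Hence $pp'$ is attainable. Symmetrically, if $p+p'<1$, then $1-(1-p)(1-p')$ is attainable. Taking $p'=1/2$ in whichever rule applies shows that $\underline p<1/2<\overline p$.

Suppose $\underline p\ge1-\overline p$ and $\underline p>0$. For small $x>0$, both $1-\underline p-x$ and $\underline p+2x$ are attainable. Their sum exceeds one and their product is below $\underline p$, a contradiction. The case $1-\overline p\ge\underline p$ with $\overline p<1$ is symmetric. Hence $\underline p=0$ and $\overline p=1$. ∎

**Lemma 6.** *In a skewed context, for every $y\in\mathbb R$ and $\delta>0$, there is a design with a bounded set $O\supseteq C$ of agents whose actions have limit value within $\delta$ of $y$, with conditional probability at least $1-\delta$.*

*Proof.* It suffices to obtain probability $1-6\delta$ for small $\delta$. By Lemma 5, for some $w$ both $(1-\delta,w)$ and $(\delta,(1+\delta)w)$ are feasible. Take independent coins $a^+$ and $a^-$ from the corresponding sequences, at an index $j$ to be chosen large.

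Let $u$ be the value of $a^+=1$ and $-d$ the value of $a^-=0$, both given the context. Put
$$M=b+u,\qquad \Delta=y-M+d.$$
As $j\to\infty$, we have $M\to\infty$ and $\Delta/M\to\delta$. For large $j$, therefore, $0<\Delta<2\delta M$. Also, each of the events $a^+=1$ and $a^-=0$ has conditional probability at least $1-2\delta$.

Enlarge the context by $a^+=1$, so that its value is $M$. Let $-d_0$ be the negative value of the basic coin. An *overturner* observes $C$, $a^+$, and $n=\lceil2M/d_0\rceil$ new basic coins. With $S=W_n+U$, she chooses $0$ if $S<-M$ and $1$ if $S>-M$.

Let $\nu$ be her limit probability of choosing $0$ in the enlarged context. It is positive, since $W_n\le-2M$ and $U\le0$ each have positive probability. Since $ES=0$, her action $1$ has value
$$h=\frac{E[-S;\text{action }0]}{1-\nu}\ge M\nu>0 .$$

The numerator is at most
$$E[|S|;|S|\ge M]\le\frac{16EW_n^4}{M^3}+2E[|U|;|U|\ge M/2].$$
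This tends to zero as $j\to\infty$, because $EW_n^4=O(M^2)$. Hence $\nu\to0$ and $h\to0$. Fix $j$ so large that $h<\delta$.

Add $r=\lfloor\Delta/h\rfloor$ overturners. In the enlarged context, they all choose $1$ with probability at least $1-r\nu\ge1-\Delta/M\ge1-2\delta$. Let $O$ consist of $C$, $a^+$, $a^-$, and the overturners. With conditional probability at least $1-6\delta$, its value is $M-d+rh\in(y-h,y]$. ∎

### B.3 The Controller

A follower who observes outcome $o$ of a set $O$ sends a report with information $f(o)=F(\mathbf 1\{Y>-\langle o\rangle\})$.

**Lemma 7.** *For every $\eta'>0$ there is a design with a bounded set $O$ of agents such that $\lim Ef(O)/F^*\ge1-\eta'$.*

*Proof.* Fix a small $\delta>0$, and let $y=-\lim t/m$. Call an outcome of positive limit probability *on target* if its limit value is within $\delta$ of $y$. By Lemma 1, the follower's report at such an outcome has information at least $(1-512\delta)F^*$ and spread at most $8m$. If the empty context is skewed, Lemma 6 proves the claim.

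Assume now that the empty context is not skewed. Below, $o_\delta(1)$ denotes a quantity that vanishes as $\delta\to0$.

**Step 1: a leader.** Let $c_n$ be the action of an agent who observes only $n$ basic coins. By Rule 1, the Berry–Esseen theorem, and $E|U|<\infty$, it is a coin with $p_n=1/2+O(n^{-1/2})$. Its spread $w_n$ is of order $\sqrt n$ and tends to infinity. Its two values sum to $(1-2p_n)w_n$, which is bounded in absolute value by some $\kappa$.

Choose $x$ with $P(|U|\ge x)\le\delta$. Let the leader $\ell$ be a copy of $c_{n_0}$. We take $n_0$ so large that $|p_{n_0}-1/2|\le\delta$ and both of its values exceed $\kappa+x$ in absolute value.

Let $G_n$ be the action of an agent who observes $\ell$ and two new copies of $c_n$, and put $\Lambda_n=w_n/2$. If the copies agree, she follows them with probability tending to one as $n\to\infty$. If they disagree, she follows $\ell$ with probability at least $1-\delta$.

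Pass to a subsequence in $n$. Given $\ell=i$, the probability of $G_n=1$ converges to some $g_i$, where
$$g_1\in[3/4-\delta,\,3/4],\qquad g_0\in[1/4,\,1/4+\delta].$$
In Rule 1, $E[S;G_n=1]/\Lambda_n\to1/2$. So the value of $G_n$ given $\ell=i$, divided by $\Lambda_n$, converges to a variable $\zeta_i$. It equals $1/(2g_i)$ with probability $g_i$ and $-1/(2(1-g_i))$ otherwise.

The context $\ell=1$ is therefore skewed. By Lemma 6, fix a set $O$ containing $\ell$ that is on target with probability at least $1-\delta$ given $\ell=1$. It remains to show that followers are also informative when $\ell=0$.

**Step 2: blocks.** A *block* consists of $\lceil1/v_*\rceil$ followers of $O$. Let $\sigma_0^2=\lim v_*\lceil1/v_*\rceil$. Fix an outcome $o$ with positive limit probability. Let $m(o)$ be the spread of a follower's report given $o$, taken to be zero if the report is constant.

Suppose $m(o)/m$ has a finite limit. The total information in the block is $O(m^2)$, so its law is within $o(1)$ in total variation of the product of its members' marginals. Under that product, the block's value differs by $o(1)$ in probability from the sum of its members' values. This sum has bounded fourth moment. The limit value of the block therefore has variance $\sigma_0^2\lim f(o)/F^*$.

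Suppose instead that $m(o)/m\to\infty$. The rarer action has probability at most $2F^*/m(o)^2=o(v_*)$. The other action has lean at most $2F^*/m(o)=o(v_*m)$ in absolute value. The block's value therefore tends to zero.

In both cases, write the limit variance as $\sigma_0^2\chi(o)$. Then
$$0\le\chi(o)\le\lim f(o)/F^*\le1,$$
and $\chi(o)\ge1-512\delta$ when $o$ is on target.

**Step 3: detecting a difference.** Consider an agent who observes $O$, a new copy of $G_n$, and $\lfloor\Lambda_n^2/\sigma_0^2\rfloor$ blocks. Apply Rule 1 in the context $o$, and let $n\to\infty$. The value of all she knows, divided by $\Lambda_n$, converges to
$$\xi_o=\zeta_{\ell(o)}+\sqrt{\chi(o)}\,G,$$
where $G$ is an independent standard normal variable. Each $\xi_o$ has mean zero and no atom at zero.

Outcomes of limit probability zero contribute nothing, by uniform integrability. Hence, in the empty context, her actions make feasible the pair
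$$p=\sum_oP(o)P(\xi_o>0),\qquad w=\frac{\sum_oP(o)E\xi_o^+}{p(1-p)},$$
where $P(o)$ denotes the limit probability. Since that context is not skewed, $p=1/2$.

Define
$$\gamma(\chi)=\frac34\Phi\Big(\frac2{3\sqrt\chi}\Big)+\frac14\Phi\Big(\frac{-2}{\sqrt\chi}\Big),\qquad\gamma(0)=\frac34 .$$
This function is continuous on $[0,1]$. It is strictly decreasing, because its derivative with respect to $x=\chi^{-1/2}$ is $\frac12[\Phi'(2x/3)-\Phi'(2x)]>0$.

Uniformly in $\chi(o)$, the probability $P(\xi_o>0)$ equals $\gamma(\chi(o))+o_\delta(1)$ if $\ell(o)=1$. It equals $1-\gamma(\chi(o))+o_\delta(1)$ if $\ell(o)=0$. So $p=1/2$ implies
$$E[\gamma(\chi)\mid\ell=0]=E[\gamma(\chi)\mid\ell=1]+o_\delta(1)=\gamma(1)+o_\delta(1).$$
As $\gamma$ has its unique minimum at $1$, we obtain $E[\chi\mid\ell=0]\ge1-o_\delta(1)$. Thus
$$\lim Ef(O)/F^*\ge E\chi\ge1-o_\delta(1).\qquad∎$$

### B.4 Lower Bounds

Take the design of Lemma 7 as the controller, and let $\bar\chi=\lim Ef(O)/F^*\ge1-\eta'$. Give it $n=\lceil m/F^*\rceil$ followers. Then $nF^*=(1+o(1))m$. The controller has $O(m^2/F^*)=o(n)$ members.

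By (5), the actions of $O$ and the followers have transform
$$\sum_oP_H(o)^sP_L(o)^{1-s}\big[1-2s(1-s)nf(o)+o(m)\big].$$
The finitely many weights converge to the limit probabilities of the outcomes. By (2) and (4), they sum to $1-O(m^2)$. The transform is therefore $1-2s(1-s)(\bar\chi+o(1))m$.

Agent $N$ observes $(1+o(1))NF^*/m+O(1)$ independent teams. These observations have transform
$$\exp\big\{-2s(1-s)\big[(\bar\chi+o(1))NF^*+o(1)\big]\big\},$$
uniformly in $N$. At $s=1/2$, (1) gives the lower bound in (ii) for small $\eta'$. It also shows that her payoff tends to one if $NF^*\to\infty$. If $NF^*\to T<\infty$, Lemma 4 gives a limit payoff of at least $\Phi(\sqrt{\bar\chi T})$. Since $\eta'$ is arbitrary, the lower bound in (i) follows.

### B.5 Upper Bounds

For (i), only the case $NF^*\to T<\infty$ needs proof. Take any protocol. After a report with conditional information $f$, give agent $N$ an additional independent observation. Its log-likelihood ratio is normal, with mean $\pm2(F^*-f)$ in the two states and variance $4(F^*-f)$. Its transform is $\exp\{-2s(1-s)(F^*-f)\}$, and it can only help her.

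By (5), each augmented step has transform $\exp\{-2s(1-s)F^*+O(\varepsilon F^*)\}$ at every history. Her own signal has transform $1-o(1)$, since $E|Y|^3\to0$. By Lemma 4, her augmented payoff tends to $\Phi(\sqrt T)$.

For (ii), let $Q$ draw each report, and finally agent $N$'s signal, in proportion to the geometric mean of its two conditional laws. Let $\rho_i$ be the conditional affinities and $\lambda$ the final log-likelihood ratio. The error probability is
$$\beta=\tfrac12E_Q\Big[e^{-|\lambda|/2}\prod_i\rho_i\Big].$$

By (5), each report has $\log\rho_i\ge-F^*/2-O(\varepsilon F^*)$. On $[-1,1]$,
$$\sqrt{1-z^2}\operatorname{artanh}z=z+O(|z|^3),\qquad\sqrt{1-z^2}\operatorname{artanh}^2z=O(z^2).$$
So each report's contribution to $\lambda$ has conditional $Q$-mean $O(\varepsilon F^*)$ and conditional second moment $O(F^*)$. The last signal contributes a term that does not depend on $N$.

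Thus $E_Q|\lambda|\le O(\varepsilon NF^*)+O(\sqrt N)$. Jensen's inequality gives
$$-\log\beta\le(1+O(\varepsilon))NF^*/2+O(\sqrt N),$$
uniformly over protocols. This completes the proof of Theorem 1. ∎

## Appendix C: Proof of Theorem 2

Let $\beta=1-V_N^{\rm co}\le1/8$.

**Case 1: $F^*\le1/100$.** Each report has conditional affinity at least $1-F^*$. Since $(E|Y|)^2\le F_0\le F^*$, agent $N$'s signal has affinity at least $0.9$. By (1),
$$\beta\ge\tfrac{0.81}4(1-F^*)^{2N}\ge\tfrac15e^{-3NF^*}.$$
Together with $\beta\le1/8$, this gives $NF^*\ge0.15$ and $\beta\ge e^{-14NF^*}$. In particular, $Nv_*\ge NF^*/4\ge0.03$.

For a large absolute $K$, a population of $KN$ therefore holds at least $KNv_*/(2K_1)$ disjoint copies of the network in Lemma 3, plus a final agent who observes them. Put $c=1/3200$. By (1), the last action of each copy has affinity at most $e^{-2c^2m^2}$. The final agent's error is at most $\exp(-c^2KNF^*/K_1)$. This is at most $\beta$ when $K\ge14K_1/c^2$.

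**Case 2: $F^*>1/100$.** Let $u=1-E|Y|$. Then $u\le1-EY^2\le1-F^*<0.99$. If $u=0$, one signal reveals the state and there is nothing to prove.

Otherwise, every report or signal has affinity at least $u$. By (1), $u^{2N}\le4\beta\le\beta^{1/3}$. A root's action has affinity at most $\sqrt{u(2-u)}$, which is at most $u^{c'}$ for an absolute $c'>0$. The star network with $KN$ agents has error at most $u^{c'KN}\le\beta^{c'K/6}$. This is at most $\beta$ when $K\ge6/c'$. ∎

## Appendix D: Proofs of Propositions 1 and 2

*Proof of Proposition 1.* Take signals $s_3,s_2,s_1,s_{-1},s_{-2},s_{-3}$ with $P_L(s_j)=P_H(s_{-j})$. Under $H$, the last five have probabilities
$$\lambda^2,\quad2\lambda^5,\quad\lambda^5,\quad\lambda^6,\quad\lambda^{10},$$
and $s_3$ has the remainder. Let $a=\log(1/\lambda)$. Here $o(1)$ refers to $\lambda\to0$.

For a report with full-support laws, its Chernoff information is $\mathcal C=-\min_s\log\psi(s)$. We use two standard facts (Cover and Thomas, 2006, Section 11.9). Independent copies of the report have error exponent $\mathcal C$. Also, some law has Kullback–Leibler divergence exactly $\mathcal C$ from each of its two laws.

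A report with error probabilities of orders $\lambda^i$ and $\lambda^j$ has $\mathcal C=(ij/(i+j)+o(1))a$. The five nonconstant cutoff rules therefore have $\mathcal C/a$ tending to:

- $5/2$ for the root's rule;
- $30/11$ for the two adjacent rules;
- $5/3$ for the two outer rules.

So the cooperative exponent is at least $(30/11-o(1))a$.

Take any network, and let $x$ be the share of roots among the first $N-1$ agents. We may assume that agent $N$ observes everyone. Her own signal has bounded likelihood ratio and changes the error $\beta$ by at most a constant factor.

*Suppose $x\ge1/5$.* Let $Q$ draw each action from the equidistant law of the rule used at that history. Constant rules are left unchanged. For each state, $\log(Q/P_\theta)$ is the sum of the rules' Chernoff informations plus a $Q$-martingale with bounded increments. The error based on the actions is $\frac12E_Q\min_\theta(P_\theta/Q)$. Jensen's inequality gives
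$$-\log\beta\le Na\Big(\frac15\cdot\frac52+\frac45\cdot\frac{30}{11}+o(1)\Big)+O(\sqrt N)=Na\Big(\frac{59}{22}+o(1)\Big)+O(\sqrt N).$$

*Suppose $x<1/5$.* Every agent errs with probability $O(\lambda^5)$, since she does at least as well as a root. Let a nonroot observe agent $j$. Under $H$, her social likelihood ratio is at most $\lambda^{-4}$ with probability at most
$$P_H(a_j=0)+\lambda^{-4}P_L(a_j=1)=O(\lambda).$$
Outside this event, she chooses $1$ after every signal except possibly $s_{-3}$. Her action then contributes at most $2a$ to the divergence $D(P_H\|P_L)$ of the history. No action contributes more than $10a$, and a root contributes $(5+o(1))a$.

By the chain rule, $D(P_H\|P_L)\le Na(13/5+o(1))$. The Bretagnolle–Huber (1979) inequality states that the error probability is at least $\frac14e^{-D(P_H\|P_L)}$.

Both $59/22$ and $13/5$ are below $30/11$, so any sufficiently small $\lambda$ proves the proposition. ∎

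*Proof of Proposition 2.* A root's action has lean $z$ with $E|z|^3\le\varepsilon F_0$. The first claim follows from (4), Lemma 4, and (1), by considering sequences with $\varepsilon\to0$ and $NF_0\to T\in[0,\infty]$.

For the second, let $z_M$ be the lean of the first $M$ actions in $\mathcal N^M$. Afterwards, if the public lean exceeds $\varepsilon$ in absolute value, all later agents ignore their signals and it stays fixed. Otherwise the next public lean is at most $2\varepsilon$ in absolute value. Agent $N$'s lean is therefore at most $|z_M|+3\varepsilon$ in absolute value. Hence
$$V_N(\mathcal N^M)\le\frac{1+E|z_M|}2+\frac{3\varepsilon}2\le V_N(\mathcal N^S)+\frac{3\varepsilon}2 .\qquad∎$$
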